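\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\udim}{udim}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}

\begin{document}

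\title[Indecomposability, endomorphisms and projectivity]{Restricting representations of finite length from $\mathrm{GL}_{n+1}(F)$ to $\mathrm{GL}_n(F)$: indecomposability, endomorphisms and projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan proved that the Bernstein components of an irreducible complex representation of $\mathrm{GL}_{n+1}(F)$, restricted to $\mathrm{GL}_n(F)$, are strongly indecomposable, and he conjectured the same for Zelevinsky induced modules. We prove the conjecture and show that all endomorphisms of these components come from the Bernstein center. More generally, we compute the uniform dimension of every component of every representation of finite length, with complex or $\ell$-modular coefficients. This decides strong indecomposability in all cases. Modulo $\ell$, the components of an irreducible representation are always indecomposable, but not always strongly so. We also determine which components of an irreducible complex representation are projective, answering a question of D.~Prasad.
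\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field of residue characteristic $p$, and put $G_n=\mathrm{GL}_n(F)$. Fix $n\geq1$ and let $M$ be the mirabolic subgroup of $G_{n+1}$, so that $G_n\subset M\subset G_{n+1}$. For a smooth representation $\pi$ of $M$ or $G_{n+1}$, we write $\pi_\fs$ for the component of $\pi|_{G_n}$ in a Bernstein block $\fs$. A non-zero module is \emph{strongly indecomposable} if any two of its non-zero submodules meet non-trivially.

The main result of Chan's paper \cite{Ch1} is that every non-zero $\pi_\fs$ is strongly indecomposable when $\pi$ is an irreducible complex representation of $G_{n+1}$. His proof rests on an asymmetry between the left and right derivatives of an irreducible representation, which he obtains from the combinatorics of multisegments. In the same paper he conjectures that the result holds for all Zelevinsky induced modules $\zeta(\fm)$, and observes that it can fail for their duals. He later proved multiplicity one for standard modules, noting its compatibility with a variant of the conjecture \cite{Ch2}, and determined the irreducible quotients of $\pi|_{G_n}$ for irreducible $\pi$ \cite{Ch3}. To our knowledge the conjecture has remained open.

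Our first result proves the conjecture, together with a form of Schur's lemma. The \emph{level} of a representation is the order of its highest derivative.

\begin{theorem}[=Theorem \ref{thm zeta}]\label{intro zeta}
Let $\pi$ be a non-zero subrepresentation of a complex representation $\zeta(\fm)$ of $G_{n+1}$, and let $k$ be its level.
\begin{enumerate}
\item Every non-zero $\pi_\fs$ is strongly indecomposable.
\item The Bernstein center of $G_n$ maps onto $\End_{G_n}(\pi)$, and this ring is isomorphic to the Bernstein center of $G_{k-1}$.
\end{enumerate}
\end{theorem}

This covers $\zeta(\fm)$ itself, all standard modules and all irreducible representations. For cuspidal $\pi$, part (2) is the theorem of Bushnell and Henniart \cite{BH} on the Gelfand-Graev representation, which our proof uses.

Part (1) is a case of an exact formula, valid for all representations of finite length and also in positive characteristic. Let the coefficient field be $R=\CC$ or $R=\Fl$ with $\ell\neq p$. In the second case we assume that $F$ has characteristic zero, as some of our references do. The \emph{uniform dimension} $\udim W$ of a module $W$ is the largest number of non-zero submodules whose sum is direct. Thus $W$ is strongly indecomposable exactly when $\udim W=1$.

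We view a block as a multiset of inertial classes of supercuspidal representations, and write $[\sigma]$ for the block of $\sigma$. Let $u(\ft)$ be the number of inertial classes of \emph{cuspidal} supports in a block $\ft$. It equals $1$ if $R=\CC$, and it is the partition count (\ref{eqn u}) if $R=\Fl$. Put $u(\fs-[\sigma])=0$ if $[\sigma]$ is not contained in $\fs$. The irreducible representations of $M$ are the Bernstein-Zelevinsky inductions $\Gamma_i(\sigma)$ of the irreducible representations $\sigma$ of $G_{n-i}$, for $0\leq i\leq n$.

\begin{theorem}[=Theorem \ref{thm main}]\label{intro main}
Let $\pi$ be a representation of $G_{n+1}$, or of $M$, of finite length over $R$, with $M$-socle $\Gamma_{i_1}(\sigma_1)\oplus\dots\oplus\Gamma_{i_m}(\sigma_m)$. Then every non-zero $G_n$-submodule of $\pi$ meets this socle, and for every block $\fs$,
\[ \udim\pi_\fs=\sum_{j=1}^m u(\fs-[\sigma_j]). \]
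\end{theorem}

In particular we find the exact range of validity of Chan's theorem.

\begin{corollary}[=Corollary \ref{cor iff}]
Let $\pi\neq0$ be a complex representation of $G_{n+1}$ of finite length which lies in one block. All non-zero $\pi_\fs$ are strongly indecomposable if and only if $\pi|_M$ has a unique irreducible submodule.
\end{corollary}

Modulo $\ell$, the two notions of indecomposability differ even for irreducible representations.

\begin{theorem}[=Theorem \ref{thm modular}]
Let $\pi$ be an irreducible representation of $G_{n+1}$ over $\Fl$, with highest derivative $\pi^-$. Every non-zero $\pi_\fs$ is indecomposable, has a commutative endomorphism ring, and has uniform dimension $u(\fs-[\pi^-])$.
\end{theorem}

Over either field, we also show that the restriction of one irreducible representation embeds in that of another exactly when their highest derivatives are isomorphic (Corollary \ref{cor embed}).

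The other classification in \cite{Ch1} lists the irreducible $\pi$ for which all $\pi_\fs$ are projective. Prasad \cite[Section 5]{Pr} asks which individual components are projective, and gives a sufficient condition. We answer his question.

\begin{theorem}[=Theorem \ref{thm proj}]\label{intro proj}
Let $\pi$ be an irreducible or a standard complex representation of $G_{n+1}$, and suppose that $\pi_\fs\neq0$. Then $\pi_\fs$ is projective if and only if $\pi$ is a standard module $\lambda(\fm)$ and, for every segment $[\nu^a\rho,\nu^b\rho]$ of $\fm$, the class $[\rho]$ occurs at most $b-a+1$ times in $\fs$.
\end{theorem}

Recall that an irreducible representation is standard exactly when it is generic.

The proof of Theorem \ref{intro main} uses no combinatorics of multisegments. We map $\pi$ to a space of degenerate Kirillov functions. These behave like Laurent series in the determinant, so a central element with constant term $1$ acts invertibly on them. Such elements can be chosen to vanish on all supports containing a given supercuspidal representation, and this separates the bottom Bernstein-Zelevinsky layer from the others. Comparing submodules of a layer through a Jacquet functor is an idea from \cite{Ch1}. The use of the center on Whittaker functions goes back to \cite{BH}, and a similar localization appears in Moss's work on zeta integrals in families \cite{Mo}.

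We leave two questions open. We give no general criterion for ordinary indecomposability when $\pi|_M$ is not homogeneous (see Example \ref{ex grass}). We also do not classify the restrictions up to isomorphism.

\subsection{Organization of the paper}
Section \ref{s prelim} lists the known results that we use. Section \ref{s completed} studies submodules of completed Bernstein-Zelevinsky inductions, and Section \ref{s gg} treats the Gelfand-Graev representation. Theorem \ref{intro main} is proved in Section \ref{s main} and Theorem \ref{intro zeta} in Section \ref{s end}. Sections \ref{s mod} and \ref{s proj} deal with modular representations and with projectivity.

\section{Preliminaries}\label{s prelim}

\subsection{Notations}
All representations are smooth. Those of a group $G$ form the category $\Alg(G)$. Let $q$ be the order of the residue field, and fix $q^{1/2}\in R$. Put $v(g)=\mathrm{val}(\det g)$, $\nu=q^{-v}$ and $\theta(g)=g^{-T}$. We write $\times$ for normalized parabolic induction and $r_L$ for the normalized Jacquet functor to a standard Levi subgroup $L$. A representation is \emph{cuspidal} if its proper Jacquet modules vanish. The letter $K$ denotes a compact open pro-$p$ subgroup.

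Let $U_i\subset G_i$ be the upper unitriangular group, with its standard generic character $\psi$. Put $\Pi_i=\ind_{U_i}^{G_i}\psi$, so that $\Pi_0=R$.

Two submodules \emph{meet} if their intersection is non-zero. A submodule is \emph{essential} if it meets every non-zero submodule. Uniform dimension is additive on finite direct sums and is unchanged on passing to an essential submodule.

\subsection{Blocks and the Bernstein center}
The following facts are classical for $R=\CC$ \cite{BD,BH,BZ,Ze}. The references below are for $R=\Fl$.

An irreducible representation $\sigma$ has a supercuspidal support $\supp\sigma$, which is a multiset \cite{Vi2,MS}. A member which is a representation of $G_m$ has \emph{degree} $m$. The category $\Alg(G_i)$ is a product of blocks, indexed by the set $\fB_i$ of multisets of inertial classes of supercuspidal representations of total degree $i$ \cite{Vi2,He1}. For $\ft\in\fB_i$ we write $\Pi_\ft=(\Pi_i)_\ft$. The supports in $\ft$ form an irreducible smooth affine variety $X_\ft$, which is a product of symmetric powers of $\mathbb G_m$.

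If $R=\CC$, let $\fZ_\ft$ be the center of the block $\ft$. If $R=\Fl$, let it be the reduction modulo $\ell$ of the center of the corresponding block over the Witt vectors.

\begin{enumerate}
\item[(F1)] Parabolic induction and Jacquet functors preserve finite length and finite generation \cite{Vi1,DHKM1}. If $\sigma$ is irreducible and $\tau$ is arbitrary, every irreducible subquotient of $\sigma\times\tau$ occurs in $\sigma\times\tau_0$ for some irreducible subquotient $\tau_0$ of $\tau$ \cite{Da}. In particular $(\sigma\times\tau)_\fs=\sigma\times\tau_{\fs-[\sigma]}$, read as zero unless $[\sigma]\subset\fs$.

\item[(F2)] Let $\sigma,\tau$ be irreducible. If their supports meet no common $\nu^{\mathbb Z}$-orbit, or if they are cuspidal and inertially inequivalent, then $\sigma\times\tau$ is irreducible and isomorphic to $\tau\times\sigma$ \cite{Vi2,MS}.

\item[(F3)] The $R$-algebra $\fZ_\ft$ is finitely generated. For $K$ small, every $\tau$ in the block $\ft$ is generated by $\tau^K$. If $\tau$ is finitely generated, it is noetherian and $\tau^K$ is a finite $\fZ_\ft$-module. The action on irreducible representations gives a map $\fZ_\ft\to R[X_\ft]$. Its kernel is the nilradical, every regular function has a power in its image, and it is an isomorphism if $R=\CC$. Each $z\in\fZ_\ft$ acts on representations induced from $L$, and on Jacquet modules to $L$, through one and the same element of the center of $\Alg(L)$ \cite{He1,DHKM1}.

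\item[(F4)] The representation $\Pi_\ft$ is finitely generated and projective, and $\End(\Pi_\ft)=\fZ_\ft$ (\cite[Section 5]{He2}; for projectivity see also \cite{CS1,DHKM2}). For $L=G_{m_1}\times\dots\times G_{m_r}\subset G_i$, the geometric lemma gives $r_L(\Pi_i)\cong\Pi_L:=\Pi_{m_1}\boxtimes\dots\boxtimes\Pi_{m_r}$, as in \cite{BH,Ch1}.

\item[(F5)] An irreducible cuspidal representation has a unique Whittaker model, whose functions have compact support modulo $U_i$ and the center. A block contains at most one inertial class of such representations. Suppose $R=\Fl$. For $\rho$ supercuspidal, let $e(\rho)$ be the size of its $\nu^{\mathbb Z}$-orbit if this exceeds $1$, and let $e(\rho)=\ell$ otherwise. The blocks containing a cuspidal representation are then the blocks $t[\rho]$ with $t=1$ or $t=e(\rho)\ell^a$, $a\geq0$ \cite{Vi1,MS}.
\end{enumerate}

By (F5), if $R=\Fl$ and $\ft=\sum t_\rho[\rho]$, then
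\begin{equation}\label{eqn u}
u(\ft)=\prod_{[\rho]}\#\{\text{partitions of $t_\rho$ with parts among } 1,\ e(\rho),\ e(\rho)\ell,\ e(\rho)\ell^2,\dots\}.
\end{equation}

\subsection{Derivatives}\label{ss der}
We use the functors $\Phi^\pm,\widehat\Phi^+,\Psi^\pm$ of \cite[Section 3]{BZ} and \cite[III.1]{Vi1}. For $0\leq i\leq n$, $\pi\in\Alg(M)$ and $\omega\in\Alg(G_{n-i})$, put
\begin{gather*}
\pi^{[i+1]}=\nu^{1/2}\Psi^-(\Phi^-)^i\pi,\\
\Gamma_i(\omega)=(\Phi^+)^i\Psi^+(\nu^{-1/2}\omega),\qquad
\widehat\Gamma_i(\omega)=(\widehat\Phi^+)^i\Psi^+(\nu^{-1/2}\omega).
\end{gather*}
These functors are exact, $\Gamma_i$ is fully faithful, and $\Gamma_i(\omega)|_{G_n}=\omega\times\Pi_i$. There is a filtration
\[ \pi=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_{n+1}=0,\qquad \Lambda_i/\Lambda_{i+1}=\Gamma_i(\pi^{[i+1]}). \]
A representation of $G_{n+1}$ of finite length has finite length over $M$. If $\pi\in\Alg(M)$ has finite length, so do its derivatives, and each $\pi_\fs$ is finitely generated by (F1) and (F4).

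Suppose that $\pi$ has level $i+1$, and put $\omega=\pi^{[i+1]}$. The derivative is left adjoint to $\widehat\Gamma_i$, so there is a canonical map
\[ \eta:\pi\longrightarrow\widehat\Gamma_i(\omega). \]
On $\Lambda_i=\Gamma_i(\omega)$ it is the natural inclusion. One calls $\pi$ \emph{homogeneous} if all its non-zero $M$-submodules have level $i+1$, or equivalently if $\eta$ is injective. In that case its socle is $\Gamma_i(\soc\omega)$.

\subsection{Zelevinsky induced modules}\label{ss zel}
Let $R=\CC$. A segment $\Delta=[\nu^a\rho,\nu^b\rho]$ has ends $a(\Delta)=\nu^a\rho$, $b(\Delta)=\nu^b\rho$ and length $l(\Delta)=b-a+1$. Let $\langle\Delta\rangle$ and $\mathrm{St}(\Delta)$ be the irreducible submodule and quotient of $\nu^a\rho\times\dots\times\nu^b\rho$. Order a multisegment $\fm=\{\Delta_1,\dots,\Delta_r\}$ so that no segment precedes a later one, and put
\[ \zeta(\fm)=\langle\Delta_1\rangle\times\dots\times\langle\Delta_r\rangle,\qquad \lambda(\fm)=\mathrm{St}(\Delta_1)\times\dots\times\mathrm{St}(\Delta_r). \]
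Let $\fm^-$ be obtained by removing $b(\Delta)$ from every $\Delta\in\fm$.

We use the following results of \cite[Sections 6--8]{Ze}. The module $\zeta(\fm)$ has a unique irreducible submodule $\langle\fm\rangle$, which occurs in it with multiplicity one, and every irreducible representation arises in this way. The restriction of $\zeta(\fm)$ to the mirabolic subgroup is homogeneous. The highest derivatives of $\zeta(\fm)$ and $\langle\fm\rangle$ are $\zeta(\fm^-)$ and $\langle\fm^-\rangle$. Finally, each $\lambda(\fm)$ embeds in some $\zeta(\fm')$ \cite[Section 2]{Ch1}.

\section{Submodules of completed Bernstein-Zelevinsky inductions}\label{s completed}

\subsection{The free degree}
Let $Y$ be a finite set of supercuspidal representations. For irreducible $\xi$, let $d_Y(\xi)$ be the total degree of the members of $\supp\xi$ which are not in $Y$. For a non-zero representation $W$ of some $G_m$, define
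\[ d(W)=\min_Y\ \max_\xi\ d_Y(\xi), \]
where $\xi$ runs over the irreducible subquotients of $W$. Put $d(0)=-\infty$. Since $d_Y$ decreases as $Y$ grows,
\[ d(W)=\max\{d(W'),\,d(W/W')\}\qquad\text{for } W'\subset W. \]
By (F1), $d(\omega\times\tau)\leq i$ whenever $\omega$ has finite length and $\tau\in\Alg(G_i)$. Hence, for $\pi\in\Alg(M)$ of finite length, viewed as a $G_n$-module,
\begin{equation}\label{eqn small}
d(\pi/\Lambda_i)<i .
\end{equation}

\subsection{A completion of the Gelfand-Graev representation}
Let $\widehat\Pi_i$ consist of the smooth vectors $f\in\Ind_{U_i}^{G_i}\psi$ such that, for every integer $a$, the restriction of $f$ to $\{g:v(g)\leq a\}$ has compact support modulo $U_i$. It is a $G_i$-module containing $\Pi_i$, and each of its elements vanishes for $v(g)\ll0$.

Grade the Hecke algebra of $G_i$ by giving degree $e$ to functions supported on $\{v=-e\}$. Homogeneous components of central elements are central. An element of the center of a block is determined by the element of the Hecke algebra through which it acts on $K$-fixed vectors, for one small $K$. This grades the center, over $\CC$ or over the Witt vectors, and hence grades $\fZ_\ft$. The idempotent of the block has degree $0$, because blocks are stable under unramified twists. If $z$ has degree $e$, then $z(\tau\otimes t^{v})=t^{-e}z(\tau)$ for irreducible $\tau$ and $t\in R^\times$. Consider the multiplicative set
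\[ S_\ft=1+\bigoplus_{e>0}(\fZ_\ft)_e . \]
We say that $\tau\in\Alg(G_i)$ is \emph{$S$-torsion-free} if, for every $\ft$, each element of $S_\ft$ acts injectively on $\tau_\ft$.

\begin{lemma}\label{lem invertible}
Every element of $S_\ft$ acts bijectively on $\widehat\Pi_\ft:=(\widehat\Pi_i)_\ft$.
\end{lemma}

\begin{proof}
Write the element as $1-z$, and let $z$ act by zero on the other blocks. On $K$-fixed vectors, $z$ is a finite linear combination of right translations by elements $h$ with $v(h)<0$. So if $f\in\widehat\Pi_i^K$ is supported on $\{v\geq a\}$, then $z^jf$ is supported on $\{v\geq a+j\}$. The series $\sum_{j\geq0}z^jf$ therefore defines an element of $\widehat\Pi_i^K$, and this gives an inverse of $1-z$.
\end{proof}

\begin{lemma}\label{lem kirillov}
For $\omega\in\Alg(G_{n-i})$ of finite length, the identification $\Gamma_i(\omega)=\omega\times\Pi_i$ extends to a $G_n$-embedding $\widehat\Gamma_i(\omega)\hookrightarrow\omega\times\widehat\Pi_i$.
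\end{lemma}

\begin{proof}
We may assume $i\geq1$. Up to a modulus character, $\widehat\Gamma_i(\omega)$ is smoothly induced from the representation $\omega\boxtimes\psi$ of
\[ H=\left\{\begin{pmatrix}g&x\\0&u\end{pmatrix}:g\in G_{n-i},\ u\in U_{i+1}\right\}. \]
As $M=HG_n$, an element $f$ is determined by its restriction to $G_n$. For $g\in G_n$, consider the function $f_g(h)=f(\mathrm{diag}(1,h)g)$ on $G_i$. It is smooth and transforms by $\psi$ under $U_i$. Since $G_{n-i}$ commutes with $G_i$, it takes values in a finite-dimensional space $\omega^K$.

Write $h=u\,\mathrm{diag}(a_1,\dots,a_i)k$ with $u\in U_i$ and $k\in\mathrm{GL}_i(\mathcal O_F)$. The translate $gf$ is fixed by a congruence subgroup of $M$. Applying the simple root subgroups of $U_{i+1}$, we find a constant $C$ such that $f_g(h)\neq0$ implies
\[ |a_1/a_2|\leq C,\quad\dots,\quad|a_{i-1}/a_i|\leq C,\quad|a_i|\leq C . \]
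So all the $|a_j|$ are bounded above. A lower bound on $|\det h|$ then bounds them below. Hence $f_g\in\omega\otimes\widehat\Pi_i$. After multiplication by the unramified character of $G_i$ required by the normalizations, $f\mapsto(g\mapsto f_g)$ is the desired embedding.
\end{proof}

Let $\rho$ be supercuspidal, and let $m$ be the order of the group of those $t\in R^\times$ with $\rho\otimes t^v\cong\rho$. Then $x_\rho(\rho\otimes t^v)=t^{-m}$ is a coordinate on $[\rho]$. Define $P_\rho\in R[X_\ft]$ by
\begin{equation}\label{eqn P}
P_\rho(\rho_1,\dots,\rho_r)=\prod_{j:\ \rho_j\in[\rho]}\bigl(1-x_\rho(\rho_j)\bigr).
\end{equation}
It vanishes exactly at the supports containing $\rho$, and it is the sum of $1$ and terms of positive degree. By (F3) a power of $P_\rho$ lifts to $\fZ_\ft$. Replacing the part of degree $\leq0$ of the lift by $1$, we obtain a lift in $S_\ft$.

\begin{lemma}\label{lem avoid}
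Let $\tau\in\Alg(G_i)$ be non-zero, finitely generated and $S$-torsion-free. For every finite set $Y$, there is an irreducible quotient of $\tau$ whose support is disjoint from $Y$. Consequently every non-zero $S$-torsion-free $G_i$-module has $d=i$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ lies in one block $\ft$. Choose $c\in S_\ft$ which vanishes at all supports meeting $Y$, and choose $K$ with $\tau^K\neq0$. The finite $\fZ_\ft$-module $\tau^K$ stays non-zero when $c$ is inverted. As $\fZ_\ft$ is a finitely generated algebra, there is a maximal ideal $J$ with $c\notin J$ and $\tau^K\neq J\tau^K$. Then $\tau/J\tau$ has an irreducible quotient, and $c$ acts on it by a non-zero scalar.
\end{proof}

\subsection{Intersections and homomorphisms}
Let $\omega\in\Alg(G_{n-i})$ have finite length, and let $\tau\in\Alg(G_i)$. Write $r$ for the Jacquet functor to $G_{n-i}\times G_i$. Evaluation at the identity gives a surjection
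\[ \ev:r(\omega\times\tau)\longrightarrow\omega\boxtimes\tau . \]
For a submodule $W\subset\omega\times\tau$, let $\ev(W)$ be the image of $r(W)$. It is non-zero if $W$ is non-zero. Recall that if $\sigma$ is irreducible, the submodules of $\sigma\boxtimes\tau$ are the modules $\sigma\boxtimes\tau'$ with $\tau'\subset\tau$.

\begin{lemma}\label{lem pure}
Let $\tau$ be $S$-torsion-free, and let $W\subset\omega\times\tau$ be a non-zero submodule.
\begin{enumerate}
\item Suppose that $\omega$ is irreducible. For every finite set $Y$, some submodule of $W$ has a non-zero map to $\omega\times\tau_0$, where $\tau_0$ is irreducible with support disjoint from $Y$.
\item In general, $d(W)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may take $W$ finitely generated. Then $\ev(W)=\omega\boxtimes\tau'$ with $\tau'\subset\tau$ non-zero and finitely generated. Apply Lemma \ref{lem avoid} to $\tau'$ and use Frobenius reciprocity.

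For (2), a composition series of $\omega$ shows that a non-zero submodule of $W$ embeds in $\sigma\times\tau$ for some irreducible $\sigma$. So $d(W)\geq i$ by (1). The opposite inequality was noted above.
\end{proof}

\begin{proposition}\label{prop ev}
Let $\omega,\omega'\in\Alg(G_{n-i})$ have finite length, and let $\tau,\tau'\in\Alg(G_i)$ be $S$-torsion-free.
\begin{enumerate}
\item Submodules $W_1,W_2$ of $\omega\times\tau$ meet if and only if $\ev(W_1)$ and $\ev(W_2)$ meet.
\item The submodule $(\soc\omega)\times\tau$ is essential in $\omega\times\tau$.
\item If $\omega$ is irreducible, then $\udim(\omega\times\tau)=\udim\tau$.
\item Parabolic induction gives an isomorphism
\[ \Hom(\omega,\omega')\otimes\Hom(\tau,\tau')\cong\Hom_{G_n}(\omega\times\tau,\omega'\times\tau'). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\kappa$ be the kernel of $\ev$, viewed as a representation of $G_i$ alone. The geometric lemma filters $\kappa$ by the contributions of the non-closed double cosets. Refine this filtration by composition series of the Jacquet modules of $\omega$. Each layer then has the form $\sigma\times\tau''$, where $\sigma$ is an irreducible representation of $G_j$ with $j\geq1$, and $\tau''\in\Alg(G_{i-j})$. Thus $d(\kappa)<i$. On the other hand, $\omega\boxtimes\tau$ and $\omega'\boxtimes\tau'$ are $S$-torsion-free as $G_i$-modules. By Lemma \ref{lem avoid},
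\begin{equation}\label{eqn kappa}
\text{no non-zero subquotient of $\kappa$ embeds in $\omega\boxtimes\tau$ or in $\omega'\boxtimes\tau'$.}
\end{equation}

(1) If $W_1$ and $W_2$ meet, so do their images. Otherwise the sum $r(W_1)+r(W_2)$ is direct. Then $(x_1,x_2)\mapsto\ev(x_1)$ maps $\kappa\cap(r(W_1)\oplus r(W_2))$ onto $\ev(W_1)\cap\ev(W_2)$. This intersection is therefore zero by (\ref{eqn kappa}).

(2) As a $G_{n-i}$-module, $\omega\boxtimes\tau$ is a direct sum of copies of $\omega$. So every non-zero submodule meets $(\soc\omega)\boxtimes\tau=\ev((\soc\omega)\times\tau)$. Now apply (1).

(3) Induction takes a direct sum of non-zero submodules of $\tau$ to such a sum in $\omega\times\tau$. By (1), $\ev$ takes a direct sum of non-zero submodules of $\omega\times\tau$ to such a sum in $\omega\boxtimes\tau$.

(4) By Frobenius reciprocity and (\ref{eqn kappa}), the right side is $\Hom(\omega\boxtimes\tau,\omega'\boxtimes\tau')$. This equals the left side, since $\omega$ is finitely generated and $\Hom(\omega,\omega')$ is finite-dimensional.
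\end{proof}

\section{Uniform dimension of Gelfand-Graev representations}\label{s gg}

For $R=\CC$, the equality $\udim\Pi_\ft=1$ is proved in \cite[Section 4]{Ch1} by means of affine Hecke algebras. The argument below works over both fields.

\subsection{Cuspidal submodules}
Let $L=G_{m_1}\times\dots\times G_{m_r}$, and let $L^0$ be the subgroup on which $v$ vanishes in every factor. Let $\rho$ be an irreducible cuspidal representation of $L$. Its restriction to $L^0$ is semisimple of finite length. Let $C_\rho\subset\Pi_L$ be the sum of the images of all $L^0$-maps $\rho\to\Pi_L$. This is an $L$-submodule, and it depends only on the inertial class of $\rho$.

\begin{lemma}\label{lem C}
\begin{enumerate}
\item The module $C_\rho$ is strongly indecomposable.
\item Every unramified twist of $\rho$ is a quotient of $C_\rho$, and $C_\rho$ embeds in the product of these twists.
\item Every non-zero cuspidal submodule of $\Pi_L$ in the block of $\rho$ meets $C_\rho$.
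\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi^0\subset\Pi_L$ consist of the functions supported on $L^0$, so that $\Pi_L=\ind_{L^0}^L\Pi^0$. By (F5), $\Hom_{L^0}(\rho,\Pi^0)$ is one-dimensional, spanned by the restriction of Whittaker functions to $L^0$. So the image $\rho^0$ of this map is irreducible and occurs once in $\rho$, and $C_\rho=\ind_{L^0}^L\rho^0$. Part (2) follows from Frobenius reciprocity and the inclusion $C_\rho\subset\rho\otimes R[L/L^0]$.

Let $L^1$ be the stabilizer in $L$ of the class of $\rho^0$. The copy of $\rho^0$ in $\rho$ is stable under $L^1$. Call the resulting representation $\rho^1$. The $\rho^0$-isotypic part of $C_\rho$ is $\rho^1\otimes R[L^1/L^0]$. A non-zero $L$-submodule of $C_\rho$ intersects it in $\rho^1\otimes I$ for a non-zero ideal $I$. As $R[L^1/L^0]$ is a domain, this proves (1).

For (3), let $W_0$ be the $L^0$-module generated by a non-zero vector of the given submodule. It is admissible, by the compactness theorem for cuspidal representations \cite[II.2]{Vi1}. Each irreducible subquotient of $W_0$ occurs in an irreducible cuspidal representation $\xi$ of $L$. The idempotent of the block of $\rho$ is supported on $L^0$ and acts as $1$ on $W_0$, so $\xi$ lies in this block. By (F5), $\xi$ is an unramified twist of $\rho$. Hence all irreducible subquotients of $W_0$ are among the finitely many constituents of $\rho|_{L^0}$, and admissibility shows that $W_0$ has finite length. Any irreducible submodule of $W_0$ lies in $C_\rho$.
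\end{proof}

\subsection{The count}

\begin{theorem}\label{thm gg}
For every $\ft\in\fB_i$ we have $\udim\Pi_\ft=u(\ft)$.
\end{theorem}

\begin{proof}
Choose a representative $(L,\rho)$, with $L$ standard, of each of the $u(\ft)$ inertial classes of cuspidal supports in $\ft$. By (F3) and (F4), $C_\rho\subset r_L(\Pi_\ft)$.

\emph{Upper bound.} Let $W\subset\Pi_\ft$ be non-zero and finitely generated. Among the standard Levi subgroups at which $W$ has a non-zero Jacquet module, take one with the largest number $r$ of factors. This Jacquet module is cuspidal and finitely generated. So $W$ has a non-zero map to a product $\rho_1\times\dots\times\rho_r$ of irreducible cuspidal representations.

By (F2) we may exchange adjacent factors which are inertially inequivalent. We may therefore assume that $\rho_1\boxtimes\dots\boxtimes\rho_r$ is an unramified twist of one of our representatives $(L,\rho)$. The component of $r_L(W)$ in the block of $\rho$ is then non-zero, and it is cuspidal by the choice of $r$. By Lemma \ref{lem C}(3), $r_L(W)$ meets $C_\rho$.

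If two submodules lead to the same representative, their Jacquet modules meet by Lemma \ref{lem C}(1). By exactness, the submodules themselves meet. Hence $\udim\Pi_\ft\leq u(\ft)$.

\emph{Lower bound.} This is clear for $R=\CC$, so let $R=\Fl$. By (F3) and Lemma \ref{lem C}(2), the annihilator $\fp_\rho$ of $C_\rho$ in $\fZ_\ft$ is the ideal of the set
\[ X_\rho=\{\supp(\rho\chi):\chi\text{ an unramified character of }L\}. \]
This set is the image of a torus, so $\fp_\rho$ is prime.

For $\chi$ in a dense open set, the supports of the factors of $\rho\chi$ lie in distinct $\nu^{\mathbb Z}$-orbits. Then $\supp(\rho\chi)$ determines these supports, and by (F5) it determines the representative $(L,\rho)$. Two dense constructible subsets of an irreducible variety intersect. So distinct representatives give sets $X_\rho$ with distinct closures, and the primes $\fp_\rho$ are distinct.

Let $N\subset\Pi_\ft$ be the submodule of vectors killed by $\fp_\rho$. Since $\fp_\rho$ is finitely generated and $r_L$ is exact, $r_L(N)$ contains $C_\rho$. So the annihilator of $N$ is exactly $\fp_\rho$. As $N$ is noetherian, its torsion submodule over $\fZ_\ft/\fp_\rho$ is killed by a single $z\notin\fp_\rho$. Then $zN$ is non-zero and isomorphic to $N$ modulo its torsion. Thus every non-zero vector of $zN$ has annihilator $\fp_\rho$. The $u(\ft)$ submodules obtained in this way belong to distinct primes, so their sum is direct.
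\end{proof}

\section{Strong indecomposability of restricted representations}\label{s main}

\begin{theorem}\label{thm main}
Let $\pi\in\Alg(M)$ have finite length, with socle $\bigoplus_{j=1}^m\Gamma_{i_j}(\sigma_j)$. This socle is an essential $G_n$-submodule of $\pi$, and for every $\fs\in\fB_n$,
\[ \udim\pi_\fs=\sum_{j=1}^m u(\fs-[\sigma_j]). \]
\end{theorem}

\begin{proof}
We prove the first assertion by induction on the length of $\pi$. Let $W$ be a non-zero $G_n$-submodule. Let $i+1$ be the level of $\pi$, and let $\omega$ and $\eta$ be as in Section \ref{ss der}. The $M$-module $\ker\eta$ has smaller length than $\pi$, so we are done if $W$ meets it.

Otherwise $W$ embeds in $\omega\times\widehat\Pi_i$ by Lemma \ref{lem kirillov}. Lemmas \ref{lem invertible} and \ref{lem pure} give $d(W)=i$. By (\ref{eqn small}), $W$ does not embed in $\pi/\Lambda_i$, so it meets $\Lambda_i=\omega\times\Pi_i$. By Proposition \ref{prop ev}(2), it meets $(\soc\omega)\times\Pi_i=\Gamma_i(\soc\omega)$. This is a semisimple $M$-module, which completes the induction.

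It follows that $\bigoplus_j\sigma_j\times\Pi_{\fs-[\sigma_j]}$ is essential in $\pi_\fs$. The formula now follows from Proposition \ref{prop ev}(3) and Theorem \ref{thm gg}.
\end{proof}

\begin{corollary}\label{cor iff}
Let $R=\CC$, and let $\pi\neq0$ be a representation of $G_{n+1}$ of finite length which lies in one block. Then $\max_\fs\udim\pi_\fs$ is the length of the socle of $\pi|_M$. In particular, all non-zero $\pi_\fs$ are strongly indecomposable if and only if this socle is irreducible.
\end{corollary}

\begin{proof}
By Theorem \ref{thm main}, it suffices to find one $\fs$ which contains all the $[\sigma_j]$. Let $\mathfrak u$ be the block of $\pi$, and let $[\rho]$ be a member of $\mathfrak u$. Each $\Gamma_{i_j}(\sigma_j)$ embeds in some composition factor $\langle\fm\rangle$ of $\pi$, so $\sigma_j\cong\nu^{1/2}\langle\fm^-\rangle$ by Section \ref{ss zel}. Hence $[\sigma_j]\subset\mathfrak u-[\rho]$. This multiset has degree at most $n$. Adding inertial classes of characters of $G_1$ to it gives the required $\fs$.
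\end{proof}

\section{Endomorphisms and indecomposability}\label{s end}

\subsection{Homogeneous representations}

\begin{theorem}\label{thm end}
Let $\pi\in\Alg(M)$ be homogeneous of finite length and of level $i+1$. Suppose that $\omega=\pi^{[i+1]}$ lies in one block $[\omega]$. Then $\pi_\fs\neq0$ if and only if $\fs=[\omega]+\ft$ with $\ft\in\fB_i$. For such $\fs$ the following hold.
\begin{enumerate}
\item The module $\pi_\fs$ embeds in its submodule $\omega\times\Pi_\ft$.
\item The algebra $\End_{G_n}(\pi_\fs)$ embeds in $\End(\omega)\otimes S_\ft^{-1}\fZ_\ft$.
\item If $R=\CC$ and $\End(\omega)=\CC$, then $\End_{G_n}(\pi_\fs)=\fZ_\ft$, and $\fZ_\fs$ maps onto this algebra.
\end{enumerate}
Moreover, all non-zero $\pi_\fs$ are indecomposable if and only if $\omega$ is indecomposable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem kirillov} we have $\omega\times\Pi_i\subset\pi\subset\omega\times\widehat\Pi_i$. With (F1), this determines the non-zero components.

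By Lemma \ref{lem invertible}, $Q=S_\ft^{-1}\Pi_\ft$ is a submodule of $\widehat\Pi_\ft$, and $\widehat\Pi_\ft/Q$ is $S$-torsion-free. The image of $\pi_\fs$ in $\omega\times(\widehat\Pi_\ft/Q)$ has $d<i$ by (\ref{eqn small}). It is zero by Lemma \ref{lem pure}. Therefore
\begin{equation}\label{eqn sandwich}
\omega\times\Pi_\ft\subset\pi_\fs\subset\omega\times Q .
\end{equation}
As $\pi_\fs$ is finitely generated, it lies in $\omega\times c^{-1}\Pi_\ft$ for some $c\in S_\ft$. This proves (1).

The algebra $B=\End(\omega)\otimes S_\ft^{-1}\fZ_\ft$ acts on $\omega\times Q$. By (F4), $\Hom(\Pi_\ft,Q)=S_\ft^{-1}\fZ_\ft$. So Proposition \ref{prop ev}(4) shows that restriction is a bijection
\[ B\longrightarrow\Hom(\omega\times\Pi_\ft,\ \omega\times Q). \]
Thus an endomorphism $\phi$ of $\pi_\fs$ agrees on $\omega\times\Pi_\ft$ with a unique $b\in B$. The image of $\phi-b:\pi_\fs\to\omega\times Q$ has $d<i$, so it is zero by Lemma \ref{lem pure}. Hence
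\[ \End_{G_n}(\pi_\fs)=\{b\in B: b\pi_\fs\subset\pi_\fs\}, \]
which proves (2).

In the situation of (3), the Bernstein center of $G_{n-i}$ acts on $\omega$ by scalars, so all composition factors of $\omega$ have the same support $x_0$. Then $\fZ_\fs$ acts on $\omega\times Q$ through pullback along the map $X_\ft\to X_\fs$, $x\mapsto x_0+x$. Identify a symmetric power of $\mathbb G_m$ with a space of monic polynomials with non-zero constant term. On each factor our map is multiplication by a fixed polynomial, so it is a closed immersion. Therefore $\fZ_\fs\to\fZ_\ft$ is onto, and
\[ \fZ_\ft\subset\End_{G_n}(\pi_\fs)\subset S_\ft^{-1}\fZ_\ft . \]
For small $K$, the middle ring acts faithfully on the finite $\fZ_\ft$-module $\pi_\fs^K$, so it is integral over $\fZ_\ft$. Since $\fZ_\ft$ is a normal domain, (3) follows.

Suppose that $\omega$ is indecomposable. Then $\End(\omega)$ is the sum of $R$ and a nilpotent ideal. By (F3), the quotient of $B$ by a nilpotent ideal is a domain. So $B$ has no idempotents other than $0$ and $1$, and $\pi_\fs$ is indecomposable by (2).

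Conversely, choose $\ft$ to consist of inertial classes of characters which occur in no derivative of $\pi$, and put $\fs=[\omega]+\ft$. Let $\sigma$ be a composition factor of $\pi^{[j+1]}$ with $j<i$. If $[\sigma]\subset\fs$, then $[\sigma]\subset[\omega]$, which is impossible by degrees. So $\pi_\fs=\omega\times\Pi_\ft$, and this decomposes if $\omega$ does.
\end{proof}

\subsection{Zelevinsky induced modules}

\begin{theorem}\label{thm zeta}
Let $R=\CC$, and let $\pi$ be a non-zero $G_{n+1}$-submodule of $\zeta(\fm)$, of level $k$. Every non-zero $\pi_\fs$ is strongly indecomposable. The Bernstein center of $G_n$ maps onto $\End_{G_n}(\pi)$, and
\[ \End_{G_n}(\pi)\cong\prod_{\ft\in\fB_{k-1}}\fZ_\ft . \]
\end{theorem}

\begin{proof}
By Section \ref{ss zel}, $\pi|_M$ is homogeneous, and $\omega=\pi^{[k]}$ is a non-zero submodule of $\nu^{1/2}\zeta(\fm^-)$. So $\soc\omega$ is irreducible and occurs once in $\omega$. The socle $\Gamma_{k-1}(\soc\omega)$ of $\pi|_M$ is therefore irreducible, and Theorem \ref{thm main} gives the first assertion.

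After subtracting a scalar, any endomorphism of $\omega$ kills $\soc\omega$. Its image then has no composition factor isomorphic to $\soc\omega$, so the image is zero. Thus $\End(\omega)=\CC$. In particular $\omega$ lies in one block, and Theorem \ref{thm end}(3) gives the remaining assertions.
\end{proof}

Without homogeneity, a component may or may not decompose. For $C^\infty(\mathbb P^1(F))$ the Iwahori component decomposes, as observed in \cite{Ch1}. Here is an example of the other kind.

\begin{example}\label{ex grass}
Let $R=\CC$ and $n=3$. Let
\[ \pi=\langle[\nu^{-3/2},\nu^{-1/2}]\rangle\times\langle[\nu^{1/2},\nu^{3/2}]\rangle \]
be the space of smooth functions on the Grassmannian of planes in $F^4$. It is a non-split extension of an irreducible representation $\pi'$ of level $2$ by the constants. Let $\fs$ be the Iwahori block. The $M$-socle of $\pi$ contains the constants and $\Lambda_1=\Gamma_1(\nu^{-1}\times\nu)$, so $\pi_\fs$ is not strongly indecomposable.

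Nevertheless $\pi_\fs$ is indecomposable. The $G_2$-module $\nu^{-1}\times\nu$ has no one-dimensional quotient. So a $G_3$-invariant functional on $\pi$ vanishes on $\Lambda_1$, and is therefore $M$-invariant. As $\theta(\pi)\cong\pi$, it is also $\theta(M)$-invariant. Hence it is $G_4$-invariant, and so it is zero. Now suppose $\pi_\fs=A\oplus A'$. The $G_3$-invariant vectors of $\pi$ are the constants, since $\pi'$ has none by Lemma \ref{lem pure}. So the constants lie in one summand, say $A$. We have $A\neq\CC$, because there is no invariant functional. Since $\pi'_\fs=A/\CC\oplus A'$ is indecomposable, $A'=0$.
\end{example}

\section{Irreducible modular representations}\label{s mod}

\subsection{Highest derivatives}
To apply the previous sections over $\Fl$ we need a substitute for Zelevinsky's results. For generic representations the next lemma is due to Matringe and Moss \cite{MM}. Its proof uses $M$ and $\theta(M)$ together, a device from \cite{CS2,Ch1}. We also use the following theorem of Vign\'eras: repeatedly taking highest derivatives of an irreducible representation ends in a one-dimensional space (\cite[Chapter V]{Vi2}; see also \cite[Section 9]{MS} and \cite[Section 4]{GH}).

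\begin{lemma}\label{lem modular}
Let $\pi$ be an irreducible representation of $G_{n+1}$ over $\Fl$, of level $i+1$. Then $\pi|_M$ is homogeneous and $\omega=\pi^{[i+1]}$ is irreducible.
\end{lemma}

\begin{proof}
We have $d(\pi|_{G_n})=i$ by Lemma \ref{lem pure} and (\ref{eqn small}). Since $d$ is invariant under $\theta$, the representation $\theta(\pi)$ also has level $i+1$. The character $\nu$ has finite order. So there is a finite $\nu$-stable set $Y$ which contains the supports of all composition factors of all $\pi^{[j]}$ and $\theta(\theta(\pi)^{[j]})$.

Let $\sigma$ be an irreducible representation of $G_{n-i}$ with support in $Y$, and let $\tau$ be one of $G_i$ with support disjoint from $Y$. By (F2), $\sigma\times\tau$ is irreducible and $\theta(\sigma\times\tau)\cong\theta(\sigma)\times\theta(\tau)$. By the geometric lemma, $\sigma\times\tau$ determines $\sigma$. For a $G_n$-module $W$, let $\Sigma(W)$ be the set of those $\sigma$ for which some such $\sigma\times\tau$ is a subquotient of $W$.

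Let $\Sigma$ be a set of irreducible representations of $G_{n-i}$. Let $\omega_\Sigma$ be the largest submodule of $\omega$ with all composition factors in $\Sigma$, and put
\[ \pi_\Sigma=\ker\bigl(\pi\to\widehat\Gamma_i(\omega/\omega_\Sigma)\bigr). \]

\emph{Claim: $\pi_\Sigma$ is the largest $G_n$-submodule $W\subset\pi$ with $\Sigma(W)\subset\Sigma$.}

By (F1), $\Sigma(\pi/\Lambda_i)$ is empty and $\Sigma(\omega_\Sigma\times\Pi_i)\subset\Sigma$. As $\pi_\Sigma\cap\Lambda_i=\omega_\Sigma\times\Pi_i$, we get $\Sigma(\pi_\Sigma)\subset\Sigma$. If $W\not\subset\pi_\Sigma$, then $W$ has a non-zero image in $(\omega/\omega_\Sigma)\times\widehat\Pi_i$. By Proposition \ref{prop ev}(2), a non-zero subquotient of $W$ embeds in $\sigma\times\widehat\Pi_i$ for an irreducible $\sigma\subset\omega/\omega_\Sigma$. Then $\sigma\notin\Sigma$, while $\sigma\in\Sigma(W)$ by Lemma \ref{lem pure}(1). This proves the claim.

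The same claim for $\theta(\pi)$, $\theta(Y)$ and $\theta(\Sigma)$ describes the same subspace. Hence $\pi_\Sigma$ is stable under both $M$ and $\theta(M)$. These groups generate $G_{n+1}$, so $\pi_\Sigma$ is $0$ or $\pi$.

For $\Sigma=\emptyset$ we obtain $\ker\eta=0$. Now take $\Sigma=\{\sigma\}$ with $\sigma$ an irreducible submodule of $\omega$. Then $\pi_\Sigma\neq0$, so $\omega_\Sigma=\omega$. Thus all composition factors of $\omega$ are isomorphic to $\sigma$. By the exactness of derivatives and the theorem of Vign\'eras, there is only one of them.
\end{proof}

\subsection{Indecomposability and embeddings}

\begin{theorem}\label{thm modular}
Let $\pi$ be an irreducible representation of $G_{n+1}$ over $\Fl$, of level $k$. Its non-zero components are the $\pi_\fs$ with $\fs=[\pi^{[k]}]+\ft$ and $\ft\in\fB_{k-1}$. Each is indecomposable, has a commutative endomorphism ring, and has uniform dimension $u(\ft)$. It is strongly indecomposable if and only if every class $[\rho]$ occurs fewer than $e(\rho)$ times in $\ft$.
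\end{theorem}

\begin{proof}
By Lemma \ref{lem modular}, Theorem \ref{thm end} applies with $\End(\omega)=R$, and the socle of $\pi|_M$ is the irreducible module $\Gamma_{k-1}(\pi^{[k]})$. Now use Theorem \ref{thm main} and (\ref{eqn u}).
\end{proof}

For example, let $\ell$ divide $q+1$ and let $\pi$ be an irreducible generic representation of $G_3$. The component of $\pi|_{G_2}$ in the block of the trivial representation is indecomposable of uniform dimension $2$.

\begin{corollary}\label{cor embed}
Let $\pi,\pi'$ be irreducible representations of $G_{n+1}$ over $R$. The following are equivalent:
\begin{enumerate}
\item $\pi$ and $\pi'$ have isomorphic highest derivatives;
\item $\pi|_{G_n}$ embeds in $\pi'|_{G_n}$;
\item $\pi|_{G_n}$ and $\pi'|_{G_n}$ have isomorphic non-zero submodules.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\omega\times\Pi_i$ and $\omega'\times\Pi_{i'}$ be the bottom layers. By Section \ref{ss zel} and Lemma \ref{lem modular}, $\omega$ and $\omega'$ are irreducible, and Theorem \ref{thm end}(1) embeds each restriction in its bottom layer. So (1) implies (2), and clearly (2) implies (3).

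Assume (3). Then some $W\neq0$ embeds in both bottom layers, and $i=d(W)=i'$. The diagonal copy of $W$ in $(\omega\oplus\omega')\times\Pi_i$ meets neither summand. By Proposition \ref{prop ev}(1), $\ev(W)$ meets neither $\omega\boxtimes\Pi_i$ nor $\omega'\boxtimes\Pi_i$. If $\omega\not\cong\omega'$, these are the isotypic components for $G_{n-i}$, and we get the contradiction $\ev(W)=0$.
\end{proof}

\section{Projectivity of individual components}\label{s proj}

In this section $R=\CC$. Each block is equivalent to the module category of a tensor product of affine Hecke algebras of general linear groups \cite{BK}, and such an algebra is free over its center. So if $\tau$ is finitely generated and projective in the block $\fs$, then $\tau^K$ is a projective $\fZ_\fs$-module. As $\fZ_\fs$ is a normal domain, $\tau^K$ is then the intersection of its localizations at the primes of height one.

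\begin{theorem}\label{thm proj}
Let $\fs\in\fB_n$.
\begin{enumerate}
\item If $\pi$ is an irreducible non-generic representation of $G_{n+1}$ and $\pi_\fs\neq0$, then $\pi_\fs$ is not projective.
\item Let $\pi=\lambda(\fm)$ be a standard module of $G_{n+1}$. Then $\pi_\fs$ is projective if and only if, for every $\Delta\in\fm$, the class $[a(\Delta)]$ occurs at most $l(\Delta)$ times in $\fs$. In that case $\pi_\fs\cong\Pi_\fs$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $\fZ_\fs$ acts on $\pi_\fs$ through the proper quotient $\fZ_\ft$ of Theorem \ref{thm end}(3). So $\pi_\fs$ is not projective.

In (2), $\pi$ is homogeneous of level $n+1$ and $\eta$ is its Kirillov model. By (\ref{eqn sandwich}), $\Pi_\fs\subset\pi_\fs\subset S_\fs^{-1}\Pi_\fs$. With the notation of (\ref{eqn P}), put
\[ y_\Delta=\nu^{1/2}b(\Delta),\qquad P=\prod_{\Delta\in\fm}P_{y_\Delta}\in S_\fs . \]

\emph{Step 1: $P\pi_\fs\subset\Pi_\fs$.} The quotient $\pi_\fs/\Pi_\fs$ is filtered by the modules $(\sigma\times\Pi_j)_\fs$, where $j<n$ and $\sigma$ is a composition factor of $\pi^{[j+1]}$. If $\sigma$ is not cuspidal, this module is supported in codimension at least $2$ in $X_\fs$. By the Leibniz rule, the cuspidal $\sigma$ form a submultiset of $\{y_\Delta:\Delta\in\fm\}$, and $P_\sigma$ kills the corresponding layer. So $P\pi_\fs^K\subset\Pi_\fs^K$ holds at every prime of height one. Since $\Pi_\fs$ is projective, the inclusion holds globally.

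\emph{Step 2: the irreducible quotients of $N=\Pi_\fs/P\pi_\fs$.} These are generic. Let $\tau=\lambda(\mathfrak n)$ be irreducible and generic in the block $\fs$. For $f\in\widehat\Pi_n$ and $f'$ in the $\psi^{-1}$-Whittaker model of $\tau^\vee$, put
\[ Z(f,f')=\int_{U_n\backslash G_n}f(g)f'(g)\nu(g)^s\,dg\ \in\ \CC((q^{-s})). \]
A change of variable gives $Z(zf,f')=z(\nu^{-s}\tau)Z(f,f')$ for $z$ in the Bernstein center. In particular $Z(\cdot,f')$ vanishes on all components other than $\fs$. On $\Pi_\fs$ the integral is a Laurent polynomial, and its value at $s=0$ defines a map which spans $\Hom(\Pi_\fs,\tau)$.

By \cite[Sections 2, 8 and 9]{JPSS}, the integrals with $f\in\pi$ span the fractional ideal of $\CC[q^{\pm s}]$ generated by
\[ L(s+\tfrac12,\pi\times\tau^\vee)=\prod_{\Delta\in\fm,\ \Delta'\in\mathfrak n}\ \prod_{0\leq j<\min(l(\Delta),\,l(\Delta'))}L\bigl(s,y_\Delta\times(\nu^ja(\Delta'))^\vee\bigr). \]
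The formula for the $L$-factor of two cuspidal representations gives
\[ P_y(\nu^{-s}\tau)=\prod_{\rho\in\supp\tau}L(s,y\times\rho^\vee)^{-1}. \]
So the integrals with $f\in P\pi_\fs$ span the ideal generated by
\[ \prod_{\Delta\in\fm,\ \Delta'\in\mathfrak n}\ \prod_{l(\Delta)\leq j<l(\Delta')}L\bigl(s,y_\Delta\times(\nu^ja(\Delta'))^\vee\bigr)^{-1}. \]
Now $\tau$ is a quotient of $N$ exactly when this polynomial vanishes at $s=0$. That happens exactly when $y_\Delta\cong\nu^ja(\Delta')$ for one of the indicated triples $(\Delta,\Delta',j)$. Equivalently, some segment of $\mathfrak n$ contains one of the segments
\[ \Delta^+=[\nu^{-1/2}a(\Delta),\ \nu^{1/2}b(\Delta)],\qquad\Delta\in\fm . \]

\emph{Step 3: conclusion.} The segment $\Delta^+$ has length $l(\Delta)+1$. The block $\fs$ contains a generic representation with a segment containing $\Delta^+$ if and only if $[a(\Delta)]$ occurs more than $l(\Delta)$ times in $\fs$. Indeed, in that case one can take the product of $\mathrm{St}(\Delta^+)$ with cuspidal representations in general position. Since $N$ is finitely generated, the condition in (2) is therefore equivalent to $N=0$.

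If $N=0$, then $P$ is an isomorphism from $\pi_\fs$ to the projective module $\Pi_\fs$. Conversely, suppose that $\pi_\fs$ is projective. By Step 2, $N$ is supported in codimension at least $2$. So the projective $\fZ_\fs$-modules $P\pi_\fs^K\subset\Pi_\fs^K$ agree at every prime of height one. They are therefore equal, and $N=0$.
\end{proof}

The condition in (2) holds for all $\fs$ exactly when $\fm$ consists of one segment, or of two singletons of the same degree. For irreducible $\pi$ this recovers the classification of projective restrictions in \cite{Ch1}.

\end{document}
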